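# Universally divergent Fourier series from one dilated Fejér polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that the Fourier partial sums of a generic continuous function are universal on any given countable subset of the circle, and uniformly universal on a generic compact subset. We give a short, self-contained proof. The substitution $z\mapsto z^m$ moves all points of a finite set close to $1$, so a single Fejér polynomial serves all of them at once, and the relevant partial sum is given by an exact formula. The same proof covers the disc algebra and gives uniform universality on every Dirichlet set.

## 1. Introduction

Let $\mathbb T=\{z\in\mathbb C:|z|=1\}$ and
$$s_nf(z)=\sum_{|k|\le n}\hat f(k)z^k .$$
Write $\|\cdot\|_K$ for the maximum norm on a compact set $K\subset\mathbb T$, and $\|\cdot\|=\|\cdot\|_{\mathbb T}$. Let $\mathcal K(\mathbb T)$ be the complete metric space of nonempty compact subsets of $\mathbb T$, with the Hausdorff metric.

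A property holds for *quasi all* points of a complete metric space if it holds on a dense $G_\delta$ set. The sequence $(s_nf)$ is *uniformly universal* on $K$ if the restrictions $s_nf|_K$ are dense in $C(K)$.

We prove both theorems of Müller [6] in full.

**Theorem 1.** *Let $E\subset\mathbb T$ be countable. For quasi all $f\in C(\mathbb T)$, every function $h:E\to\mathbb C$ is the pointwise limit on $E$ of a subsequence of $(s_nf)$.*

**Theorem 2.** *For quasi all $f\in C(\mathbb T)$, the sequence $(s_nf)$ is uniformly universal on quasi all $K\in\mathcal K(\mathbb T)$.*

### Previous results and proofs

The difficulty in both theorems is to find a small perturbation of a function that steers one partial sum to prescribed values at several points simultaneously. I know of three earlier solutions.

* **Müller [6]** treats one point by the Banach–Steinhaus theorem along an arbitrary subsequence, together with the universality criterion. He then argues by induction on the number of points. Each step extracts nested subsequences, glues two functions with a cut-off, and controls four error terms by Riemann's localization principle.
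* **Herzog and Kunstmann [3]** extend both theorems to the disc algebra $A(\mathbb D)$. Their proof rests on a uniform estimate for the Taylor polynomials of Landau's extremal functions on $\mathbb T\setminus\{1\}$.
* **Papachristodoulos and Papadimitrakis [7]** construct explicit universal functions in $A(\mathbb D)$, and also obtain information on convergence outside $E$. They place a series of translated Fejér polynomials at each point, estimate its partial sums away from that point, and interlace the frequency blocks.

Each of these proofs produces divergence at each point separately, and must then control its effect at the other points.

Not every compact null set admits uniform universality for $C(\mathbb T)$ or $A(\mathbb D)$. The middle-thirds Cantor set and some countable compact sets do not [1, 7]; see also [2]. For $L^p$ and $H^p$ with $1\le p<\infty$, every compact null set does [1].

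### What is new

We do not treat the points separately. To stay near a polynomial $g$ while steering a partial sum to a polynomial $q$, we take
$$f(z)=g(z)+\bigl(q(z)-g(z)\bigr)\,v(z^m),$$
where $v$ is a normalized Fejér polynomial and $z^m$ is close to $1$ on the given set.

This removes the induction, the cut-off, the localization principle and the Banach–Steinhaus theorem from [6]. It also needs none of the estimates of partial sums away from a peak that are used in [3, 7]. The only theorems we quote in the proof are those of Baire and Stone–Weierstrass.

The argument also proves more. A set $K\in\mathcal K(\mathbb T)$ is a *Dirichlet set* if $z^{m_i}\to1$ uniformly on $K$ for some integers $m_i\to\infty$.

**Theorem 3.** *Let $K$ be a Dirichlet set. For quasi all $f\in C(\mathbb T)$, the sequence $(s_nf)$ is uniformly universal on $K$.*

All three theorems hold in $A(\mathbb D)$ with the same proof. I have not found Theorem 3 in the literature for either space. It gives a negative answer to a question in [7]; see Section 3.

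The individual ingredients are classical. Fejér's polynomials are in [8, Ch. VIII]. Multiplying by a highly dilated polynomial is a standard device in Menshov-type constructions; see, for example, [5]. Beise and Müller [1] used Dirichlet sets for universality in Bergman spaces, through the backward shift. The category arguments in Section 2.3 are essentially Müller's. The contribution of this note is the proof in Section 2.2.

## 2. The proof

A *polynomial* means a finite sum $\sum_{k\in\mathbb Z}c_kz^k$. Its *frequencies* are the $k$ with $c_k\ne0$. Let $\mathcal Q$ be the countable set of polynomials with coefficients in $\mathbb Q+i\mathbb Q$. By the Stone–Weierstrass theorem, $\mathcal Q$ is dense in $C(K)$ for every $K\in\mathcal K(\mathbb T)$.

### 2.1. Two textbook facts

We include their proofs for completeness.

**Finite sets are Dirichlet sets.** Let $K$ be finite and nonempty. By compactness, some subsequence $(z^{n_i})$ converges at every $z\in K$. Thin it out so that $m_i=n_{i+1}-n_i\to\infty$. Then $z^{m_i}\to1$ on $K$.

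**Fejér's polynomial is small.** For $N\ge2$ put
$$\lambda_N=\sum_{k=1}^{N-1}\frac1k,\qquad 
a_N(z)=\frac1{\lambda_N}\sum_{k=1}^{N-1}\frac{z^{N-k}}k,\qquad 
b_N(z)=\frac1{\lambda_N}\sum_{k=1}^{N-1}\frac{z^{N+k}}k .$$
Then
$$a_N(1)=1\qquad\text{and}\qquad \|a_N-b_N\|\to0\quad(N\to\infty).\tag{1}$$
Indeed, $\lambda_N\to\infty$ and
$$|a_N(e^{it})-b_N(e^{it})|=\frac2{\lambda_N}\left|\sum_{k=1}^{N-1}\frac{\sin kt}k\right|\le\frac{2(1+\pi)}{\lambda_N}.$$
For the inequality we may assume $0<t\le\pi$. The terms with $k\le1/t$ contribute at most $1$, since $|\sin kt|\le kt$. In the remaining terms the weights $1/k$ decrease and are less than $t$, while every sum of consecutive values $\sin kt$ has modulus at most $2/|1-e^{it}|\le\pi/t$. By summation by parts, these terms contribute at most $\pi$.

### 2.2. The main step

For $K\in\mathcal K(\mathbb T)$, $q\in\mathcal Q$ and an integer $j\ge1$, put
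$$U(K,q,j)=\bigl\{f\in C(\mathbb T):\ \|s_nf-q\|_K<1/j\ \text{ for some } n>j\bigr\}.$$
This set is open, because each $s_n$ is continuous.

**Lemma.** *If $K$ is a Dirichlet set, in particular if $K$ is finite, then $U(K,q,j)$ is dense in $C(\mathbb T)$.*

*Proof.* Let $g$ be a polynomial and $\varepsilon>0$. It suffices to find an element of $U(K,q,j)$ within $\varepsilon$ of $g$. By (1), we can fix $N$ so that the polynomials
$$f_m(z)=g(z)+(q-g)(z)\,a_N(z^m)-(q-g)(z)\,b_N(z^m)\tag{2}$$
satisfy $\|f_m-g\|\le\|q-g\|\,\|a_N-b_N\|<\varepsilon$ for every $m\ge1$.

Let $m$ be so large that all frequencies of $g$ and $q$ lie in the open interval $(-m,m)$. The frequencies of $a_N(z^m)$ lie in $[m,Nm-m]$, and those of $b_N(z^m)$ are at least $Nm+m$. So the second term of (2) has its frequencies in $(0,Nm)$, and the third has its frequencies in $(Nm,\infty)$. Thus $s_{Nm}$ keeps the first two terms and deletes the third, which gives
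$$s_{Nm}f_m(z)-q(z)=(q-g)(z)\,\bigl(a_N(z^m)-1\bigr).\tag{3}$$

Now let $m\to\infty$ through a sequence for which $z^m\to1$ uniformly on $K$. Since $a_N$ is continuous and $a_N(1)=1$, the right side of (3) tends to $0$ uniformly on $K$. Hence $f_m\in U(K,q,j)$ for all large $m$ in this sequence. ∎

### 2.3. Applying Baire's theorem

For a nonempty countable set $E\subset\mathbb T$, let $G_E$ be the intersection of the sets $U(F,q,j)$ over all nonempty finite $F\subset E$, all $q\in\mathcal Q$ and all $j\ge1$. This is a countable intersection. By the Lemma and Baire's theorem, $G_E$ is a dense $G_\delta$ subset of $C(\mathbb T)$.

*Proof of Theorem 1.* We may assume $E\neq\emptyset$. Let $f\in G_E$ and $h:E\to\mathbb C$. Write $E$ as the union of nonempty finite sets $F_1\subseteq F_2\subseteq\cdots$, and choose $q_j\in\mathcal Q$ with $\|q_j-h\|_{F_j}<1/j$. Since $f\in U(F_j,q_j,j)$, there is $n_j>j$ with
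$$\|s_{n_j}f-h\|_{F_j}<2/j .$$
So $s_{n_j}f\to h$ pointwise on $E$. As $n_j\to\infty$, we can pass to a strictly increasing subsequence of $(n_j)$. ∎

*Proof of Theorem 2.* Take $E$ countable and dense in $\mathbb T$, and let $f\in G_E$. For $q\in\mathcal Q$ and $j\ge1$, put
$$V(q,j)=\bigcup_{n>j}\bigl\{K\in\mathcal K(\mathbb T):\ \|s_nf-q\|_K<1/j\bigr\}.$$
This set is open in $\mathcal K(\mathbb T)$, because each $s_nf-q$ is uniformly continuous. Since $f\in G_E$, it contains every nonempty finite subset of $E$. These finite sets are dense in $\mathcal K(\mathbb T)$: take a finite $\delta$-net of a given compact set and move each of its points into $E$ by less than $\delta$.

By Baire's theorem, quasi all $K$ belong to every $V(q,j)$. For such $K$, the closure of $\{s_nf|_K:n\ge1\}$ contains $\mathcal Q|_K$, and therefore equals $C(K)$. ∎

*Proof of Theorem 3.* By the Lemma and Baire's theorem, quasi all $f$ belong to $\bigcap_{q,j}U(K,q,j)$. For such $f$, the closure of $\{s_nf|_K:n\ge1\}$ again contains $\mathcal Q|_K$, and therefore equals $C(K)$. ∎

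## 3. Further consequences of the same proof

Nothing in this section is needed for the proofs above.

**Other spaces.** Theorems 1–3 hold with $C(\mathbb T)$ replaced by $X=A(\mathbb D)$, $L^p(\mathbb T)$ or $H^p$, where $1\le p<\infty$.

In each case the Fourier coefficients are continuous on $X$, so the sets $U(K,q,j)$, now defined in $X$, are open. The polynomials belonging to $X$ are dense in $X$, so in the Lemma we may take $g\in X$. For large $m$, the perturbation $f_m-g$ in (2) has only positive frequencies, even if $q$ has negative ones. Hence $f_m\in X$ and, with normalized arc length,
$$\|f_m-g\|_X\le\|f_m-g\|<\varepsilon .$$
The rest is unchanged. This recovers the disc algebra theorems of [3] and the $L^p$ versions noted in [6].

**The localized form of Theorem 2.** Let $L\in\mathcal K(\mathbb T)$. Taking $E$ to be a countable dense subset of $L$ in the proof of Theorem 2 gives that theorem with $\mathcal K(L)$ in place of $\mathcal K(\mathbb T)$. This version is also noted in [6].

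**Sets of Hausdorff dimension one.** Problem III in the arXiv version of [7] asks whether positive Hausdorff dimension rules out universality. It does not, by Theorem 3, because Dirichlet sets can have dimension $1$ (see [4]). Here is a standard example.

Let $K$ be the compact set of points $e^{2\pi ix}$, where
$$x=\sum_{k\ge1}x_k2^{-k},\qquad x_k\in\{0,1\},\qquad x_k=0\ \text{ whenever } j^3<k\le j^3+j\text{ for some }j\ge1 .$$
For $m_j=2^{j^3}$, the number $m_jx$ is within $2^{-j}$ of an integer. So $K$ is a Dirichlet set.

Only $O(n^{2/3})$ of the first $n$ digits are prescribed. Choosing the other digits by independent fair coin tosses defines a probability measure $\mu$ on $K$. It gives each arc of length $2\pi\cdot2^{-n}$ mass at most $3\cdot2^{-n+O(n^{2/3})}$. Thus, for each $0<\alpha<1$, we have $\mu(I)\le C_\alpha|I|^\alpha$ for all arcs $I$. Every cover of $K$ by arcs $I_r$ therefore satisfies $\sum_r|I_r|^\alpha\ge1/C_\alpha$, and so $\dim_HK=1$.

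Consequently, quasi all functions in $C(\mathbb T)$, and quasi all functions in $A(\mathbb D)$, have partial sums that are uniformly universal on this set of dimension one.

## References

1. H.-P. Beise and J. Müller, *Generic boundary behaviour of Taylor series in Hardy and Bergman spaces*, Math. Z. 284 (2016); arXiv:1512.07397.
2. L. Bernal-González, A. Jung and J. Müller, *Banach spaces of universal Taylor series in the disc algebra*, Integral Equations Operator Theory 86 (2016).
3. G. Herzog and P. C. Kunstmann, *Universally divergent Fourier series via Landau's extremal functions*, Comment. Math. Univ. Carolin. 56 (2015), 159–168.
4. J.-P. Kahane, *Baire's category theorem and trigonometric series*, J. Anal. Math. 80 (2000), 143–182.
5. G. Kozma and A. Olevskiĭ, *Menshov representation spectra*, J. Anal. Math. 84 (2001), 361–393.
6. J. Müller, *Continuous functions with universally divergent Fourier series on small subsets of the circle*, C. R. Acad. Sci. Paris, Ser. I 348 (2010), 1155–1158; arXiv:1010.3527.
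7. C. Papachristodoulos and M. Papadimitrakis, *On universality and convergence of the Fourier series of functions in the disc algebra*, J. Anal. Math. 137 (2019); arXiv:1503.03426.
8. A. Zygmund, *Trigonometric Series*, Vol. I, 3rd ed., Cambridge University Press, 2002.
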